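\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Blaschke--Santal\'o inequality for many unconditional functions and of its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Kolesnikov--Werner inequality for many unconditional functions, together with its equality cases. It uses neither the Pr\'ekopa--Leindler inequality nor Dubuc's theorem. In dimension one it rests on the estimate $|\gamma|'\le|\gamma'|$ for a curve $\gamma$ in Euclidean space, and higher dimensions follow by Fubini's theorem. The inequality and the form of the extremal functions are obtained without the usual monotonicity assumption.
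\end{abstract}

\section{Introduction}

Among the $0$-symmetric convex bodies $K$ in $\R^n$, the Euclidean ball maximizes ${\rm vol}_n(K)\,{\rm vol}_n(K^\circ)$, where $K^\circ$ is the polar body. This is the Blaschke--Santal\'o inequality, see \cite{Schneider}. Its functional form goes back to K.~Ball \cite{Ball} and was developed in \cite{AKM,FM,Lehec}: even integrable functions $f,g\ge0$ with $f(x)g(y)\le\rho(\langle x,y\rangle)$ satisfy
$$
\int_{\R^n} f\,dx\int_{\R^n} g\,dy\le\Bigl(\int_{\R^n}\rho^{\frac12}(|u|^2)\,du\Bigr)^2 .
$$
A.~Kolesnikov and E.~Werner \cite{KW} conjectured an extension to $k$ even functions. They proved it, and determined the equality cases for $k>2$, for functions that are \emph{unconditional}, that is, invariant under all sign changes of the coordinates. Our aim is to prove their theorem from first principles.

In \cite{KW} the inequality is a quick consequence of the Pr\'ekopa--Leindler inequality in logarithmic coordinates. Most of the work goes into the equality cases. Dubuc's description \cite{Dubuc} of the extremizers of the Pr\'ekopa--Leindler inequality is first extended to $k$ functions. It produces a convex potential, which has to be identified, and $k$ translation vectors, which have to be shown to coincide.

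P.~Kalantzopoulos and C.~Saroglou \cite{KS} reproved and generalized the inequality, starting from the one-dimensional Pr\'ekopa--Leindler inequality. For even functions and exponential $\rho$, the conjecture was proved by S.~Nakamura and H.~Tsuji \cite{NT}; see also \cite{CW}. The whole conjecture, with equality cases, was recently established by S.~Chen, Y.~Li, D.~Xi and Z.-F.~Xu \cite{CLXX}, by means of multimarginal transport and the Dirichlet problem for maximal spacelike graphs. We do not reprove these deeper results on even functions.

The Pr\'ekopa--Leindler approach begins by replacing $k$ points with their geometric mean. This step needs $\rho$ to be monotone, and it leads to a problem with more extremizers than the original one. We leave the argument of $\rho$ unchanged. We let the $k$ points move through the quantiles of the $k$ functions and take the geometric mean of their \emph{velocities}. For $k>2$, equality in the resulting pointwise estimate says that the $k$ points coincide, so there is nothing left to classify.

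The tools are classical. Parametrization by quantiles was used for inequalities of Brunn--Minkowski type by Henstock and Macbeath \cite{HM} and, with nonlinear means, by Borell \cite{Borell}. The induction in Section~\ref{sec:ineq} is that of Ball, as used in \cite[Section~2]{KS}. The first inequality in our key estimate (\ref{key}) is a form of Acz\'el's reverse Cauchy--Schwarz inequality \cite{Aczel}. The closest work in spirit is \cite{CLXX}, where $\sum_{i<j}\langle x_i,x_j\rangle$ serves as an indefinite metric along an optimal coupling; the second inequality in (\ref{key}) is the scalar case of the determinant inequality in \cite[Section~3]{CLXX}. Our observation is that the scalar estimate (\ref{key}) already yields the entire unconditional theorem, because its equality case passes through the induction as well.

\subsection{The main results}

Throughout, $k\ge2$, $\R^n_+=(0,\infty)^n$, and $|\cdot|$ is the Euclidean norm. Section~\ref{sec:facts} recalls two facts from the calculus of one variable. In Sections~\ref{sec:ineq} and~\ref{sec:eq} we prove the two parts of the following theorem.

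\begin{theorem}[Kolesnikov--Werner \cite{KW}]\label{main}
Let $\rho\colon[0,\infty)\to(0,\infty)$ be non-increasing. Suppose that $f_1,\dots,f_k\colon\R^n\to[0,\infty)$ are unconditional and integrable, and that
\begin{equation}\label{hyp}
\prod_{i=1}^k f_i(x_i)\le\rho\Bigl(\sum_{i<j}\langle x_i,x_j\rangle\Bigr)
\qquad\text{for all } x_1,\dots,x_k\in\R^n_+ .
\end{equation}
Then
\begin{equation}\label{BS}
\prod_{i=1}^k\int_{\R^n}f_i\,dx\le
\left(\int_{\R^n}\rho^{\frac1k}\Bigl(\frac{k(k-1)}2|u|^2\Bigr)du\right)^k .
\end{equation}
When $k>2$, the following two conditions together are necessary and sufficient for equality.
\begin{enumerate}
\item There are $c_1,\dots,c_k>0$ with $\prod_{i=1}^k c_i=1$ such that, for every $i$,
$$
f_i(x)=c_i\,\rho^{\frac1k}\Bigl(\frac{k(k-1)}2|x|^2\Bigr)\qquad\text{for a.e. }x\in\R^n .
$$
\item For all $x_1,\dots,x_k\in\R^n_+$,
$$
\prod_{i=1}^k\rho^{\frac1k}\Bigl(\frac{k(k-1)}2|x_i|^2\Bigr)\le\rho\Bigl(\sum_{i<j}\langle x_i,x_j\rangle\Bigr).
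$$
\end{enumerate}
\end{theorem}

The additional assumption $\int_\R\rho^{1/k}(t^2)\,dt<\infty$ of \cite{KW} is not needed. Boundary points of the orthant are treated in Remark~\ref{boundary}.

We obtain (\ref{BS}) and condition~1 from Theorems~\ref{ineq} and~\ref{eq}, which require no monotonicity. For $k=2$ monotonicity is known to be superfluous \cite{FM}, while for $k>2$ it is assumed in \cite{KW,KS,CLXX}.

\section{Two facts about increasing functions}\label{sec:facts}

The next proposition is standard. We include its proof, which uses Lebesgue's theorem that an increasing function $r$ is differentiable almost everywhere and satisfies $\int_a^b r'\,du\le r(b)-r(a)$.

\begin{proposition}\label{facts}
(i) For every probability density $p$ on $\R_+$ there is an increasing map $T\colon(0,1)\to\R_+$ that pushes Lebesgue measure forward to $p\,dt$ and satisfies $p(T)\,T'=1$ a.e.

(ii) If $r\colon(0,1)\to\R_+$ is increasing and $h\colon\R_+\to[0,\infty]$ is Borel, then $\int_0^1h(r)\,r'\,du\le\int_0^\infty h\,dt$.
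\end{proposition}

\begin{proof}
(i) Let $P(t)=\int_0^tp\,ds$ and $T(u)=\min\{t:P(t)=u\}$. Then $T(u)\le t$ if and only if $u\le P(t)$, so the image measure is $p\,dt$. In particular, preimages of null sets are null, and hence $P'(T(u))=p(T(u))$ for a.e.\ $u$. Now differentiate $P(T(u))=u$.

(ii) Lebesgue's theorem gives the claim for indicators of intervals, hence of open sets. It extends to Borel sets by outer regularity, and to all $h$ by monotone convergence.
\end{proof}

\section{The inequality for unconditional functions}\label{sec:ineq}

For vectors $x_1,\dots,x_k$ of any common dimension, put
$$
q(x_1,\dots,x_k)=\frac{2}{k(k-1)}\sum_{i<j}\langle x_i,x_j\rangle .
$$
Then $q(x,\dots,x)=|x|^2$, and for real numbers $t_1,\dots,t_k$,
\begin{equation}\label{square}
\Bigl(\sum_{i=1}^k t_i\Bigr)^2=\sum_{i=1}^k t_i^2+k(k-1)\,q(t_1,\dots,t_k).
\end{equation}
An unconditional function has the same integral over each orthant. Thus (\ref{BS}) follows from the next theorem with
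\begin{equation}\label{phi}
\varphi(s)=\rho^{\frac1k}\Bigl(\frac{k(k-1)}2\,s\Bigr).
\end{equation}

\begin{theorem}\label{ineq}
Let $\varphi\colon\R_+\to[0,\infty]$ be Borel, and let $f_1,\dots,f_k\colon\R^n_+\to[0,\infty)$ be integrable functions with
\begin{equation}\label{H}
\prod_{i=1}^k f_i(x_i)^{\frac1k}\le\varphi\bigl(q(x_1,\dots,x_k)\bigr)
\qquad\text{for all }x_1,\dots,x_k\in\R^n_+ .
\end{equation}
Put $I_i=\int_{\R^n_+}f_i\,dx$ and $I=(I_1\cdots I_k)^{1/k}$. Then
\begin{equation}\label{C}
I\le\int_{\R^n_+}\varphi(|x|^2)\,dx .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $I>0$.

\medskip\noindent
\emph{The case $n=1$.} Let $T_i$ be the map of Proposition~\ref{facts}\,(i) for the density $f_i/I_i$. Then $f_i(T_i)\,T_i'=I_i$ a.e., and in particular $T_i'>0$ a.e. Define an increasing function $r$ and a curve $\gamma$ in $\R^{k+1}$ by
$$
r=\sqrt{q(T_1,\dots,T_k)},\qquad
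\gamma=\bigl(T_1,\dots,T_k,\sqrt{k(k-1)}\;r\bigr).
$$
By (\ref{square}), $|\gamma|=\sum_iT_i$. The Cauchy--Schwarz inequality gives, almost everywhere,
\begin{equation}\label{speed}
\sum_{i=1}^kT_i'=|\gamma|'=\frac{\langle\gamma,\gamma'\rangle}{|\gamma|}\le|\gamma'|
=\Bigl(\sum_{i=1}^k(T_i')^2+k(k-1)(r')^2\Bigr)^{\frac12}.
\end{equation}
We square this and use (\ref{square}) again. Then we apply the arithmetic-geometric mean inequality to the products $T_i'T_j'$, $i<j$. The result is
\begin{equation}\label{key}
r'\ \ge\ \sqrt{q(T_1',\dots,T_k')}\ \ge\ \prod_{i=1}^k(T_i')^{\frac1k}.
\end{equation}
Together with (\ref{H}), this shows that almost everywhere on $(0,1)$,
\begin{equation}\label{pointwise}
I=\prod_{i=1}^kf_i(T_i)^{\frac1k}\cdot\prod_{i=1}^k(T_i')^{\frac1k}\le\varphi(r^2)\,r' .
\end{equation}
Integrating and using Proposition~\ref{facts}\,(ii), we get (\ref{C}).

\medskip\noindent
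\emph{From $n-1$ to $n$.} Write $x=(y,t)\in\R^{n-1}_+\times\R_+$. Replacing $f_i$ by $0$ on a null set preserves (\ref{H}), so we may assume that every section $f_i(y,\cdot)$ is integrable. Put
$$
F_i(y)=\int_0^\infty f_i(y,t)\,dt,\qquad \psi(s)=\int_0^\infty\varphi(s+t^2)\,dt .
$$
Fix $y_1,\dots,y_k$ and let $s=q(y_1,\dots,y_k)$. For $x_i=(y_i,t_i)$ we have $q(x_1,\dots,x_k)=s+q(t_1,\dots,t_k)$. Hence the sections $f_i(y_i,\cdot)$ satisfy (\ref{H}) with the function $\varphi(s+\cdot)$, and the case $n=1$ gives
$$
\prod_{i=1}^kF_i(y_i)^{\frac1k}\le\psi\bigl(q(y_1,\dots,y_k)\bigr).
$$
This is (\ref{H}) in dimension $n-1$. By the induction hypothesis and Fubini's theorem,
\begin{equation}\label{marginal}
I\le\int_{\R^{n-1}_+}\psi(|y|^2)\,dy=\int_{\R^n_+}\varphi(|x|^2)\,dx ,
\end{equation}
as claimed.
\end{proof}

\section{The equality cases}\label{sec:eq}

The extremal functions can be read off from the proof above, whose notation we keep.

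\begin{theorem}\label{eq}
In Theorem~\ref{ineq}, suppose that $k>2$, that $I>0$, and that (\ref{C}) is an equality. Then $f_i(x)=c_i\,\varphi(|x|^2)$ for every $i$ and a.e.\ $x\in\R^n_+$, where $c_i=I_i/I$.
\end{theorem}

\begin{proof}
\emph{The case $n=1$.} Equality must hold almost everywhere in (\ref{pointwise}). Since $I>0$, it then holds almost everywhere in both parts of (\ref{key}), and so in (\ref{speed}).

Equality in the arithmetic-geometric mean inequality says that the positive numbers $T_i'T_j'$, $i<j$, are all equal. As $k>2$, this forces $T_1'=\dots=T_k'$. Equality in (\ref{speed}) says that $\gamma$ is a multiple of $\gamma'$. Therefore $T_1=\dots=T_k$ a.e., and the densities $f_i/I_i$ of their image measures agree a.e.\ with a single density $p$.

Taking $x_1=\dots=x_k=t$ in (\ref{H}), we find $I\,p(t)\le\varphi(t^2)$ a.e. Both sides have integral $I$, so they are equal a.e.

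\medskip\noindent
\emph{From $n-1$ to $n$.} Equality holds in (\ref{marginal}). By the induction hypothesis, almost every $y$ satisfies
$$
F_i(y)=c_i\,\psi(|y|^2),\qquad 1\le i\le k.
$$
Fix such a $y$. Since $\prod_ic_i=1$, the sections $f_1(y,\cdot),\dots,f_k(y,\cdot)$ over this one point give equality in the one-dimensional inequality for the function $\varphi(|y|^2+\cdot)$. If $\psi(|y|^2)>0$, the case $n=1$ yields
$$
f_i(y,t)=\frac{F_i(y)}{\psi(|y|^2)}\,\varphi(|y|^2+t^2)=c_i\,\varphi(|y|^2+t^2)\qquad\text{for a.e. }t .
$$
If $\psi(|y|^2)=0$, then $f_i(y,t)$ and $\varphi(|y|^2+t^2)$ both vanish for a.e.\ $t$. Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be given by (\ref{phi}). We have already proved (\ref{BS}), and condition~1 gives equality by integration. Conversely, suppose that $k>2$ and that equality holds. Then $I>0$ because $\rho>0$, and condition~1 follows from Theorem~\ref{eq} and unconditionality. Inserting it into (\ref{hyp}), we get
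\begin{equation}\label{two}
\prod_{i=1}^k\varphi(|x_i|^2)\le\varphi\bigl(q(x_1,\dots,x_k)\bigr)^k
\end{equation}
almost everywhere in $(\R^n_+)^k$, hence on a dense set. Condition~2 asks for (\ref{two}) at every point, so it remains to show that $\varphi$ is continuous on $(0,\infty)$. This is the only step that uses monotonicity.

Given $0<a<b$, consider the open subset of $(\R^n_+)^k$ on which
$$
|x_1|^2<a<q(x_1,\dots,x_k),\qquad |x_2|^2,\dots,|x_k|^2<b .
$$
It is not empty: it contains $(\alpha e,\beta e,\dots,\beta e)$ if $e\in\R^n_+$ is a unit vector, $\sqrt a<\beta<\sqrt b$, and $\alpha$ is slightly less than $\sqrt a$. So (\ref{two}) holds at one of its points, and by monotonicity
$$
\varphi(a-)\,\varphi(b)^{k-1}\le\varphi(a+)^k .
$$
Letting $b\downarrow a$ and using $\varphi(a+)>0$, we obtain $\varphi(a-)\le\varphi(a+)$. Thus $\varphi$ has no jump at $a$.
\end{proof}

\begin{remark}\label{boundary}
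In the case of equality, (\ref{two}) extends by continuity to the closed orthant $[0,\infty)^n$ once the value $\varphi(0)$ is replaced by $\varphi(0+)\le\varphi(0)$. Hence condition~2 holds for all nonzero $x_1,\dots,x_k\in[0,\infty)^n$, and for all $x_1,\dots,x_k\in[0,\infty)^n$ if $\rho$ is continuous at $0$.

If the orthant in \cite{KW} is read as closed, this proviso is necessary. Take $f_i(x)=e^{-|x|^2/2}$, $\rho(t)=e^{-t/(k-1)}$ for $t>0$, and $\rho(0)=2$. Then (\ref{hyp}) holds on the closed orthant and (\ref{BS}) is an equality. But if $x_1=0$ and $x_2=\dots=x_k$ are nonzero and tend to $0$, the left side of condition~2 tends to $2^{1/k}$ and the right side to $1$.
\end{remark}

\end{document}
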